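# Elimination of the dielectric-matrix inversion: $GW$ self-energies of large supercells in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic method for the full-frequency $G_0W_0$ self-energy of a gapped supercell on a real-space grid of $N$ points. It uses no unoccupied states, plasmon-pole model or analytic continuation. The long-ranged screened interaction is written exactly as a sum of localized terms, one set for each length scale. We prove that the whole self-energy matrix is obtained to accuracy $\varepsilon$ in $O(N\log^9(1/\varepsilon))$ operations, with no logarithm of $N$. The same bound holds for the random-phase correlation energy per grid point.

---

Electron addition and removal energies of solids are most often computed in Hedin's $GW$ approximation [1]. In its standard one-shot form [2], the self-energy $\Sigma$ is built from the Green's function $G$ of a density-functional calculation and from the screened interaction $W$ of the random-phase approximation (RPA). Direct summation over states costs of order $N^4$ operations for a system of size $N$. Reining, Onida and Godby [3] reduced this essentially to $N^3$, within a plasmon-pole model, by replacing the sums over empty states with expansions of $G$ about a few reference energies. Defects, interfaces and disordered materials call for cells in which even the third power is prohibitive.

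Later linear-response schemes dispensed with the plasmon pole [4]. The space-time method [5] exploits the short range of $G$, and the polarizability and $\Sigma$ can now be assembled in $O(N)$ operations [6,7]. The inversion of the dielectric matrix, however, remains a dense $N^3$ step, and it is the most expensive one in the recent 9224-atom calculations of Ref. [7]. A deterministic plane-wave scheme with $N^2\ln N$ scaling has been reported [8], and stochastic compression of the states gives nearly quadratic scaling [9]. Fully stochastic $GW$ [10] is close to linear, but it yields selected matrix elements, and a statistical error $\varepsilon$ costs a factor $\varepsilon^{-2}$. In this paper we obtain all matrix elements deterministically, with a proven error bound, at a cost linear in $N$ and polynomial in $\ln(1/\varepsilon)$.

We consider a periodic cubic grid of $N=L^3$ points, with $L$ a power of two. The periodic distance in the maximum norm is $|x-y|$. A matrix has *range* $r$ if its entries vanish for $|x-y|>r$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\circ$ for the entrywise product, and

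$$\|\nabla\phi\|^2=\sum_x\sum_{i=1}^3|\phi_{x+e_i}-\phi_x|^2 .$$

If a symmetric matrix $X$ annihilates the constant vector $\mathbf 1$, then $X^+$ denotes its inverse on vectors of zero mean, extended by $X^+\mathbf 1=0$. We make two assumptions.

(i) The one-electron Hamiltonian $H$ is real symmetric and has range $r_0$. Energies are scaled so that $\|H\|\le1$, and there is no eigenvalue in $(-E_g/2,E_g/2)$, for a known $0<E_g\le1$. The states of negative energy are doubly occupied.

(ii) The Coulomb interaction is $v=K^+$. Here $K$ is real symmetric of range $r_0$, with $K\mathbf 1=0$, $|K_{xy}|\le k$, and $\langle\phi,K\phi\rangle\ge\kappa\|\nabla\phi\|^2$ for some $\kappa>0$.

This is the usual finite-difference supercell, with $K$ the discretized $-\nabla^2/4\pi$. The Coulomb tail is not truncated, and no order is assumed within the cell.

Let $n$ label the occupied and $m$ the empty real orbitals. For a transition $j=(n,m)$ put $\omega_j=E_m-E_n$ and $M_{xj}=2\omega_j^{1/2}\psi_n(x)\psi_m(x)$, and let $D=\mathrm{diag}(\omega_j)$. The polarizability $\Pi=-\chi_0$ and the screened interaction are

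$$\Pi(\zeta)=M(D^2-\zeta^2)^{-1}M^T,\qquad W(\zeta)=[K+\Pi(\zeta)]^+ . \tag{1}$$

Orthogonality of the orbitals gives $\Pi\mathbf 1=0$. Let $X_s$ be real orthonormal eigenvectors of $D^2+M^TvM$, with eigenvalues $\Omega_s^2$, and put $w_s=vMX_s/\sqrt{2\Omega_s}$. The Woodbury identity gives

$$W(\zeta)=v+\sum_s w_sw_s^T\left(\frac1{\zeta-\Omega_s}-\frac1{\zeta+\Omega_s}\right). \tag{2}$$

With $P$ the projector on the occupied states, the self-energy is

$$\Sigma(z)=-P\circ v+\sum_s (w_sw_s^T)\circ\left[\sum_n\frac{\psi_n\psi_n^T}{z-E_n+\Omega_s}+\sum_m\frac{\psi_m\psi_m^T}{z-E_m-\Omega_s}\right], \tag{3}$$

and the RPA correlation energy is [11]

$$E_c=\frac12\sum_s\Omega_s-\frac12\sum_j\left[\omega_j+\frac{(M^TvM)_{jj}}{2\omega_j}\right]. \tag{4}$$

Since $\Omega_s\ge E_g$, the poles of $\Sigma$ lie in $\mathcal S=(-\infty,-3E_g/2]\cup[3E_g/2,\infty)$.

Because $G$ is short-ranged, $W_{xy}$ is needed only for nearby $x$ and $y$. Two obstacles remain. First, an insulator screens incompletely, so these entries depend on distant matter through a power law. Computing each from a surrounding cluster therefore costs a power of $1/\varepsilon$ per point, while computing $W$ column by column costs at least $N^2$. Second, at the complex frequencies needed to reach the real axis, $K+\Pi$ is neither Hermitian nor positive.

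Here we overcome both obstacles and prove the following statement. Fix a resolution $0<\eta\le1$ and an accuracy $0<\varepsilon\le1/e$, and put

$$\delta=\min(E_g,\eta)/25,\qquad \ell=\ln(1/\varepsilon).$$

Throughout, $C$ denotes a constant, not always the same, that is bounded by a polynomial in $1/\delta$ with coefficients depending only on $r_0$, $k$ and $\kappa$. We count operations in exact arithmetic, with elementary functions and Gauss nodes available at unit cost.

> *Under assumptions (i) and (ii), a deterministic algorithm constructs from $H$ and $K$, in at most $CN\ell^9$ operations, a matrix-valued rational function $\tilde\Sigma(z)$ with at most $C\ell^2$ poles and range at most $C\ell$, such that*
> $$\|\tilde\Sigma(z)-\Sigma(z)\|\le\varepsilon\quad\text{whenever}\quad \mathrm{dist}(z,\mathcal S)\ge\eta. \tag{5}$$
> *Within the same cost it gives $E_c/N$ to accuracy $\varepsilon$.*

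The bound covers real energies $|z|\le 3E_g/2-\eta$ without broadening, and all other energies with broadening $\eta$. The dependence on $N$ is optimal, since $\Sigma$ has $N$ diagonal entries.

The main device is to add to $K+\Pi$ a fictitious metallic screening that responds only to averages over blocks of side $b$, and then to remove it by doubling $b$ repeatedly. Block-averaged propagators of this kind come from Bałaban's renormalization group [12]. Related multiscale constructions are known in numerical analysis [13], where they represent the inverse of a local, self-adjoint, positive elliptic operator at cost $N\,\mathrm{polylog}(N/\varepsilon)$ [14]. Hierarchical selected inversion has also been applied to classical electrolytes [15]. What we add is the reduction of the $GW$ problem to such an inversion, its solution for the nonlocal, non-Hermitian operator that arises, and a cutoff on the length scales that is uniform in $N$.

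We begin with two bounds on the quantities in (2). Summing along a lattice path gives, for any displacement $h$,

$$\|\phi_{\cdot+h}-\phi\|\le\sqrt3\,|h|\,\|\nabla\phi\| . \tag{6}$$

For real $\phi$, regarded also as a multiplication operator, the $f$-sum rule reads

$$\phi^TMM^T\phi=2\,\mathrm{Tr}\,P[\phi,[H,\phi]]=-2\sum_{xy}P_{xy}H_{xy}(\phi_x-\phi_y)^2 .$$

Since $|P_{xy}|,|H_{xy}|\le1$, Eq. (6) gives

$$MM^T\le\omega_p^2K,\qquad \omega_p^2=6r_0^2(2r_0+1)^3/\kappa. \tag{7}$$

Hence $\|M^TvM\|\le\omega_p^2$. As $\omega_j\le2$, all the $\omega_j$ and $\Omega_s$ lie in $[E_g,\Omega]$, where $\Omega^2=4+2\omega_p^2$.

Next, $v$ is at most $1/\kappa$ times the Green's function of the lattice Laplacian, whose diagonal is bounded independently of $L$ in three dimensions. Since $W(0)\ge0$, Eq. (2) gives

$$|v_{xy}|\le C,\qquad \sum_sw_s(x)^2\le\Omega\,v_{xx}/2\le C. \tag{8}$$

The sums over states can now be replaced by contour integrals, as has been done for the RPA energy in Ref. [16]. For a real interval $I$, let $\Gamma(I,d)$ be the counterclockwise boundary of the rectangle obtained by widening $I$ by $d$ in all four directions. Call the set $d/2\le\mathrm{dist}(t,I)\le2d$ its *collar*. We use

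$$\Gamma_\pm=\Gamma(\pm[E_g/2,1],\delta),\qquad \Gamma_W=\Gamma([E_g,\Omega],10\delta).$$

With $G(t)=(t-H)^{-1}$, the residue theorem gives $P=\oint_{\Gamma_-}G(t)\,dt/2\pi i$ and

$$\Pi(\zeta)=\oint_{\Gamma_+}\frac{dt}{2\pi i}\oint_{\Gamma_-}\frac{dt'}{2\pi i}\,\frac{4(t-t')}{(t-t')^2-\zeta^2}\,G(t)\circ G(t'), \tag{9}$$

$$\Sigma(z)=-P\circ v+\sum_\pm\oint_{\Gamma_W}\frac{d\zeta}{2\pi i}\oint_{\Gamma_\pm}\frac{dt}{2\pi i}\,\frac{G(t)\circ W(\zeta)}{z-t\mp\zeta}. \tag{10}$$

Equation (9) holds for $\zeta$ in the collar of $\Gamma_W$, and Eq. (10) for $\mathrm{dist}(z,\mathcal S)\ge\eta$.

The scalar denominators contribute no poles. For $t$ and $t'$ inside their contours or in the collars, $t-t'$ is within $4\delta$ of $[E_g,2]$. The distance of $\zeta$ from $[E_g,\Omega]$ is between $5\delta$ and $20\delta$, so $|t-t'\pm\zeta|\ge\delta$. In (10), $t\pm\zeta$ is within $22\delta$ of $\mathcal S$, also for $\zeta$ inside $\Gamma_W$, so $|z-t\mp\zeta|\ge3\delta$.

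The correlation energy has a similar form,

$$E_c=\frac12\oint_{\Gamma_W}\frac{d\zeta}{2\pi i}\;\zeta\,\mathrm{Tr}\big[(W(\zeta)-v)\,\Pi'(\zeta)\big]. \tag{11}$$

Indeed, $\mathrm{Tr}\,W\Pi'$ is the logarithmic derivative of

$$\det(1+v\Pi)=\prod_s(\Omega_s^2-\zeta^2)\Big/\prod_j(\omega_j^2-\zeta^2).$$

The term in $W$ therefore gives $\frac12(\sum_s\Omega_s-\sum_j\omega_j)$. The term in $v$ gives the rest of (4) after an integration by parts.

The Green's function is obtained by polynomial expansion, as in linear-scaling ground-state methods [17]. In the collars of $\Gamma_\pm$ we have $\delta/2\le|t-E|\le3$ for every eigenvalue $E$ of $H$, so

$$G(t)=\frac{\bar t-H}{9}\sum_{p\ge0}\left[1-\frac{(\bar t-H)(t-H)}9\right]^p. \tag{12}$$

The $p$th term has range $(2p+1)r_0$ and norm at most $(1-\delta^2/36)^p$. Truncation at order $p$ thus costs $Cp^4$ operations per column and leaves an error $Ce^{-p/C}$. With $a=\delta^2/72r_0$, Eqs. (12), (9), (2) and (8) give, throughout the collars,

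$$|G_{xy}|,\ |\Pi_{xy}|,\ |\Pi'_{xy}|\le Ce^{-a|x-y|},\qquad |W_{xy}|\le C. \tag{13}$$

To discretize a contour $\Gamma(I,d)$, cut it into at most $C$ straight segments of length at most $d/2$, and use the $q$-point Gauss rule on each. The disk of radius $d/2$ about the midpoint of a segment lies in the collar. If the integrand is analytic and bounded by $F$ there, its Taylor polynomial of degree $2q-1$ is accurate to $2F4^{-q}$ on the segment. The rule integrates that polynomial exactly, so the total error is at most $CF4^{-q}$. Double integrals are treated one variable at a time.

By (13), the quadrature error in the $(x,y)$ entry of (9), of its derivative, or of (10) is at most $C4^{-q}e^{-a|x-y|}$. Summing over rows and columns bounds the error in operator norm by $C4^{-q}$. The error in $E_c/N$ obeys the same bound. Thus $C\ell$ reference energies on each contour suffice, whatever the size of the cell.

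It remains to compute $W$ at the nodes of $\Gamma_W$. We first show that, for each $\zeta\in\Gamma_W$, there is a phase $\lambda$ such that $A=\lambda[K+\Pi(\zeta)]$ satisfies

$$A^T=A,\qquad A\mathbf 1=0,\qquad |A_{xy}|\le Ce^{-a|x-y|},\qquad \mathrm{Re}\langle\phi,A\phi\rangle\ge\gamma\|\nabla\phi\|^2, \tag{14}$$

with $1/C\le\gamma\le1$. Only the last property needs proof. We use

$$\langle\phi,\Pi\phi\rangle=\sum_j\frac{|(M^T\phi)_j|^2}{\omega_j^2-\zeta^2}.$$

On the left side of the rectangle, $\mathrm{Re}\,\zeta^2<E_g^2$. Every term then has nonnegative real part, and we take $\lambda=1$. On the right side, $|\omega_j^2-\zeta^2|\ge2\omega_p^2$, so (7) gives $|\langle\phi,\Pi\phi\rangle|\le\frac12\langle\phi,K\phi\rangle$, and again $\lambda=1$. On the horizontal sides we take $\lambda=-i\,\mathrm{sgn}(\mathrm{Im}\,\zeta)\,\zeta/|\zeta|$, for which

$$\mathrm{Re}\,\lambda=\frac{10\delta}{|\zeta|},\qquad \mathrm{Re}\,\frac{\lambda}{\omega_j^2-\zeta^2}=\frac{10\delta}{|\zeta|}\,\frac{\omega_j^2+|\zeta|^2}{|\omega_j^2-\zeta^2|^2}>0 .$$

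This proves (14), and $W=\lambda A^+$. The matrix $A=K$ also satisfies (14), so what follows yields $v$ as well.

For $b=1,2,4,\dots,L$, divide the grid into nested cubic blocks $S$ of side $b$. Let $e_S$ be the normalized indicator function of $S$, and define

$$Q_b=\sum_Se_Se_S^T,\qquad A_b=A+b^{-2}Q_b,\qquad \|\phi\|_b^2=\|\nabla\phi\|^2+b^{-2}\|\phi\|^2 .$$

The lowest nonzero Neumann eigenvalue of a block is $4\sin^2(\pi/2b)\ge4/b^2$ for $b\ge2$, and $Q_1=1$. Hence $b^{-2}\|(1-Q_b)\phi\|^2\le\frac14\|\nabla\phi\|^2$, and

$$\mathrm{Re}\langle\phi,A_b\phi\rangle\ge\frac\gamma2\|\phi\|_b^2,\qquad \|A_b^{-1}\|\le\frac{2b^2}\gamma. \tag{15}$$

The first two properties in (14) give

$$\langle\phi,A\psi\rangle=-\frac12\sum_{xy}A_{xy}(\bar\phi_x-\bar\phi_y)(\psi_x-\psi_y). \tag{16}$$

Together with (6), this implies $|\langle\phi,A_b\psi\rangle|\le C\|\phi\|_b\|\psi\|_b$.

Since $Q_bQ_{2b}=Q_{2b}$, the resolvent identity reads

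$$A_{2b}^{-1}-A_b^{-1}=b^{-2}A_b^{-1}Q_b\left(1-\tfrac14Q_{2b}\right)A_{2b}^{-1}. \tag{17}$$

At the largest scale, $A_L^{-1}=A^++L^2Q_L$, and every entry of $L^2Q_L$ equals $1/L$. Summing (17) over $b$ gives the exact representation

$$A^+_{xy}=(A_1^{-1})_{xy}+\sum_{b<L}b^{-2}\sum_S(A_b^{-1}e_S)_x\,(A_{2b}^{-1}f_S)_y-\frac1L. \tag{18}$$

Here $S$ runs over the $N/b^3$ blocks of side $b$. The vector $f_S=(1-\frac14Q_{2b})e_S$ has norm at most one and is supported in one block of side $2b$. We shall show that each vector in (18) is localized on its own scale, and that large scales contribute little.

Both facts follow from one weighted estimate of Combes–Thomas–Agmon type [18]. Let the real functions $g$ and $\sigma\ge0$ satisfy

$$|g_x-g_y|\le\min\left\{\tfrac a4|x-y|,\ \sigma_y(1+|x-y|)^2\right\}.$$

Then

$$\left|\langle\phi,(e^gAe^{-g}-A)\phi\rangle\right|\le C\left(\|\nabla\phi\|\,\|\sigma\phi\|+\|\sigma\phi\|^2\right). \tag{19}$$

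To see this, apply (16) to $e^g\phi$ and $e^{-g}\phi$. With $\theta=g_y-g_x$, the product of differences becomes $(\bar\phi_x-e^\theta\bar\phi_y)(\phi_x-e^{-\theta}\phi_y)$. It differs from $|\phi_x-\phi_y|^2$ by at most

$$2|\theta|e^{|\theta|}\,|\phi_x-\phi_y|\,|\phi_y|+\theta^2e^{2|\theta|}\,|\phi_y|^2 .$$

Use the first bound on $|\theta|$ in the exponentials and the second in the prefactors. Sum over $y$ at fixed $h=x-y$, using the Schwarz inequality and (6). The remaining sum over $h$ is bounded by $C\sum_h(1+|h|)^4e^{-a|h|/2}\le C$, which proves (19).

For the localization, take a block $S$ of side $b$, and set $g_x=\mu\,\mathrm{dist}(x,S)/b$ and $\sigma=\mu/b$, with $\mu\le a/4$. The right side of (19) is then at most $C\mu\|\phi\|_b^2$. Since $g$ varies by at most $\mu$ within any block, we also have $\|e^gQ_be^{-g}-Q_b\|\le e^\mu-1\le2\mu$. For a sufficiently small $\mu=1/C$, Eq. (15) therefore gives

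$$\mathrm{Re}\langle\phi,e^gA_be^{-g}\phi\rangle\ge\frac\gamma4\|\phi\|_b^2 .$$

Inserting $\phi=e^gA_b^{-1}f$, we find for every $f$ supported in $S$

$$\left\|e^{\mu\,\mathrm{dist}(\cdot,S)/b}A_b^{-1}f\right\|\le\frac{4b^2}\gamma\|f\|. \tag{20}$$

For the contribution of large scales, fix a point $x_0$ and put $\rho_x=\min(1+|x-x_0|,b)$. We need the bound

$$\|\phi/\rho\|\le C\|\phi\|_b . \tag{21}$$

It follows from the discrete Hardy inequality [19]: for finitely supported $u$ on $\mathbb Z^3$, $\sum_x|u_x|^2/(1+|x|)^2$ is at most an absolute constant times $\|\nabla u\|^2$. Apply this, centered at $x_0$, to the periodic extension of $\phi$ multiplied by a cutoff that falls linearly from one at distance $b$ to zero at distance $2b$. The cutoff has slope $1/b$, and its support covers the cell a bounded number of times because $b\le L$. This controls the points with $|x-x_0|\le b$. At all other points $\rho=b$, so (21) follows.

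Now take $g=\alpha\ln\rho$ with $\alpha\le a/4$. We have $\rho\ge1$ and $|\rho_x-\rho_y|\le|x-y|$, and hence $\rho_y\le\rho_x(1+|x-y|)$. The condition on $g$ therefore holds with $\sigma=\alpha/\rho$. By (19) and (21), for a sufficiently small $\alpha=1/C$,

$$\mathrm{Re}\langle\phi,e^g(A+b^{-2})e^{-g}\phi\rangle\ge\frac\gamma2\|\phi\|_b^2 .$$

Let $1_{x_0}$ be the unit vector at $x_0$, and put $u=(A+b^{-2})^{-1}1_{x_0}$ and $\phi=\rho^\alpha u$. Since $\rho_{x_0}=1$,

$$\frac\gamma2\|\phi\|_b^2\le|\phi_{x_0}|\le\|\phi/\rho\|\le C\|\phi\|_b .$$

Thus $\|\phi\|_b\le C$, and $\|u\|\le b^{1-\alpha}\|\phi/\rho\|\le Cb^{1-\alpha}$. The identity $A_b^{-1}1_{x_0}=u+b^{-2}A_b^{-1}(1-Q_b)u$ and Eq. (15) then give $\|A_b^{-1}1_{x_0}\|\le Cb^{1-\alpha}$.

By symmetry this bounds the rows of $A_b^{-1}$ as well as its columns. Every entry of (17) is therefore at most $Cb^{-2\alpha}$. Summing the geometric series and using $2\alpha\le1$, we obtain for every power of two $B\le L$

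$$\max_{x,y}\left|A^+_{xy}-(A_B^{-1})_{xy}\right|\le CB^{-2\alpha}. \tag{22}$$

Choose the smallest power of two $B$ for which the right side of (22) is at most $\varepsilon/2$. In (18), keep only the scales $b<B$ and drop the constant. If this $B$ would exceed $L$, set $B=L$ and use (18) in full. In either case $\ln B\le C\ell$, so *the number of scales is bounded independently of $N$*.

The vectors in (18) can now be computed locally. Each has the form $u=A_b^{-1}f$, with $b\le B$, $\|f\|\le1$, and $f$ supported in a block $S$ of side $b$. This includes the columns of $A_1^{-1}$. Introduce a tolerance and a radius,

$$\tau=\left(\frac{\varepsilon}{C_1B^4}\right)^2,\qquad R=\left\lceil\frac2\mu\ln\frac1\tau\right\rceil,$$

where $C_1$ is a sufficiently large constant of type $C$. Both $\ln(1/\tau)$ and $R$ are at most $C\ell$, and $\tau\le\gamma/4B^2$. By (9), (12) and (13), quadrature and truncation at order $C\ell$ provide a matrix $\tilde A$ of range $C\ell$ with $\|\tilde A-A\|\le\tau$.

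Let $U$ be the set of points within distance $Rb$ of $S$. It is a cube or the whole cell. Let $T$ and $Y$ be the submatrices on $U$ of $\tilde A+b^{-2}Q_b$ and of $-\nabla^2+b^{-2}$, where $\nabla^2$ is the seven-point Laplacian. We solve $Tu_U=f$ by the iteration

$$u^{(p+1)}=u^{(p)}+\vartheta\,Y^{-1}\left(f-Tu^{(p)}\right),\qquad u^{(0)}=0. \tag{23}$$

The matrix $Y^{-1}$ is applied by a fast sine transform, or by a fast Fourier transform if $U$ is the whole cell.

For $\phi$ supported in $U$ we have $\langle\phi,Y\phi\rangle=\|\phi\|_b^2$. By (15) and (16), the matrix $Z=Y^{-1/2}TY^{-1/2}$ has Hermitian part at least $\gamma/4$ and norm at most some $C_0\le C$. The choice $\vartheta=\gamma/4C_0^2$ gives

$$\|1-\vartheta Z\|^2\le1-(\gamma/4C_0)^2 .$$

Since $\|u_U\|_b\le4b/\gamma$, a total of $C\ell$ iterations yields $u_U$ to within $b^2\tau$.

To compare $u_U$ with $u$, let $u^\circ$ equal $u$ on $U$ and vanish elsewhere. On $U$,

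$$Tu^\circ-f=(\tilde A-A)u^\circ-A_b(u-u^\circ).$$

By (20) this residual has norm at most $Cb^2\tau$, while $\|T^{-1}\|\le4b^2/\gamma$. The computed vector, extended by zero, therefore differs from $u$ by at most $Cb^4\tau$. Both vectors have norm at most $Cb^2$.

Consider now the error in one entry of (18) at scale $b$. At most $CR^3$ blocks lie within distance $Rb$ of $x$, and each contributes an error at most $Cb^4\tau$. For all other blocks the computed term vanishes. By (20), their exact terms add up to at most

$$Cb^2\sum_{S:\ \mathrm{dist}(x,S)>Rb}e^{-\mu\,\mathrm{dist}(x,S)/b}\le Cb^2e^{-\mu R/2}\le Cb^2\tau .$$

The sum over all scales is at most $CB^4R^3\tau\le CB^4\sqrt\tau$, which is below $\varepsilon/2$ by the choice of $C_1$. Errors do not propagate between scales, because every vector is computed directly from $\tilde A$. Together with (22), this gives any entry of $W$ or $v$ to accuracy $\varepsilon$.

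The box $U$ has at most $Cb^3\ell^3$ points. One step of (23) costs $C\ell^3$ operations per point for $\tilde A$, and $C\ln|U|\le C\ell$ per point for the transforms. One vector thus costs $Cb^3\ell^7$ operations. There are $O(N/b^3)$ vectors at scale $b$, so each scale costs $CN\ell^7$, *whatever the value of $b$*. Once the vectors are stored, an entry of $W$ is a sum of at most $C\ell^4$ terms.

Finally, we define $\tilde\Sigma$ as the quadrature of (10), with the computed $G$, $P$, $W$ and $v$, and with entries beyond a distance $C\ell$ set to zero. Its poles are at the $C\ell^2$ points $t\pm\zeta$, where $t$ and $\zeta$ are nodes. By (13), the discarded entries and the errors in $W$ and $v$ each contribute at most $C\varepsilon$ to any row or column sum of the error. The same holds for the errors in $G$ and $P$ when (12) is truncated at a sufficiently large order $C\ell$. All these estimates are uniform for $\mathrm{dist}(z,\mathcal S)\ge\eta$.

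Running the construction with $\varepsilon/C$ in place of $\varepsilon$ proves (5). The same estimates applied to (11), with $\Pi'$ obtained by differentiating (9), give $E_c/N$. Table I collects the operation counts. Their sum is at most $CN\ell^9$, which completes the proof.

For any given normalized orbital $\psi$, a further $CN\ell^5$ operations give $\langle\psi|\Sigma(z)|\psi\rangle$ to accuracy $\varepsilon$. When $\mathrm{dist}(z,\mathcal S)\ge2\eta$, Cauchy's estimate shows that its energy derivative is obtained to accuracy $\varepsilon/\eta$. These are the two self-energy quantities in the first-order quasiparticle correction of Ref. [3]. The orbital itself is an input, and the cost of finding it is not included. Moreover, a row of $\tilde\Sigma$ involves $H$ and $K$ only within a distance $CB\ell$, where $B\le2(C/\varepsilon)^{1/2\alpha}$. A single row can therefore be computed at a cost independent of the size of the cell.

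The method has not been implemented, and we make no claim about the size at which it overtakes existing codes. The constants and the power of $\ell$ are worst-case bounds. In particular $\alpha$ is small, so that for realistic cells all $\log_2L$ scales would be kept. The error is measured against the exact $G_0W_0$ result on the chosen grid, and the proof does not cover gapless systems or plane-wave Hamiltonians. An evident way to lower the cost would be to represent the large-scale vectors on coarser grids, since at present every scale is resolved on the finest one.

In summary, the full-frequency $G_0W_0$ self-energy of a gapped supercell can be computed deterministically, with a guaranteed error, in a time proportional to the number of grid points. Contour integrals reduce the problem to a few reference energies, at each of which the screening equation is elliptic after a change of phase. Block screening then replaces the inversion of the dielectric matrix by independent local problems, on a number of length scales that is bounded in terms of the accuracy and not of the cell size.

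**TABLE I.** Upper bounds on the number of operations per grid point, omitting the constant $C$. Here $\ell=\ln(1/\varepsilon)$.

| Step | Factors | Total |
|---|---|---|
| $G$, Eq. (12) | $\ell$ nodes, $\ell^4$ per column | $\ell^5$ |
| $\Pi$ and $\Pi'$, Eq. (9) | $\ell$ frequencies, $\ell^3$ entries, $\ell^2$ terms | $\ell^6$ |
| Local solutions, Eq. (23) | $\ell$ frequencies, $\ell$ scales, $\ell^7$ per scale | $\ell^9$ |
| Entries of $W$, Eq. (18) | $\ell$ frequencies, $\ell^3$ entries, $\ell^4$ terms | $\ell^8$ |
| $\tilde\Sigma$ and $E_c$, Eqs. (10), (11) | at most $\ell^2$ terms, $\ell^3$ entries | $\ell^5$ |

---

[1] L. Hedin, Phys. Rev. **139**, A796 (1965).

[2] M. S. Hybertsen and S. G. Louie, Phys. Rev. B **34**, 5390 (1986); R. W. Godby, M. Schlüter, and L. J. Sham, Phys. Rev. B **37**, 10159 (1988).

[3] L. Reining, G. Onida, and R. W. Godby, Phys. Rev. B **56**, R4301 (1997); arXiv:cond-mat/9803228.

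[4] P. Umari, G. Stenuit, and S. Baroni, Phys. Rev. B **81**, 115104 (2010); F. Giustino, M. L. Cohen, and S. G. Louie, Phys. Rev. B **81**, 115105 (2010); M. Govoni and G. Galli, J. Chem. Theory Comput. **11**, 2680 (2015).

[5] H. N. Rojas, R. W. Godby, and R. J. Needs, Phys. Rev. Lett. **74**, 1827 (1995); P. Liu, M. Kaltak, J. Klimeš, and G. Kresse, Phys. Rev. B **94**, 165109 (2016).

[6] A. L. Kutepov, arXiv:1911.05633.

[7] R. Tyagi, M. Graml, and J. Wilhelm, arXiv:2612.18643.

[8] S. Cigagna, G. Menegatti, and P. Umari, "Deterministic and faster GW calculations with a reduced number of valence states: $O(N^2\ln N)$ scaling in the plane-waves formalism," J. Chem. Theory Comput. (2025).

[9] A. R. Altman, S. Kundu, and F. H. da Jornada, Phys. Rev. Lett. **132**, 086401 (2024); Y. Shi, O. A. Hull, A. R. Altman, D. Vigil-Fowler, and F. H. da Jornada, arXiv:2612.13968.

[10] D. Neuhauser *et al.*, Phys. Rev. Lett. **113**, 076402 (2014); P. S. Thomas *et al.*, arXiv:2601.21005.

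[11] F. Furche, J. Chem. Phys. **129**, 114105 (2008).

[12] T. Bałaban, Commun. Math. Phys. **89**, 571 (1983); J. Dimock, arXiv:1108.1335; W. Dybalski, A. Stottmeister, and Y. Tanimoto, arXiv:2303.10754.

[13] M. Bebendorf and W. Hackbusch, Numer. Math. **95**, 1 (2003); A. Målqvist and D. Peterseim, Math. Comp. **83**, 2583 (2014); H. Owhadi, SIAM Rev. **59**, 99 (2017).

[14] F. Schäfer, T. J. Sullivan, and H. Owhadi, arXiv:1706.02205; F. Schäfer and H. Owhadi, arXiv:2110.05351.

[15] Y. Tu, Q. Pang, H. Yang, and Z. Xu, arXiv:2105.09200.

[16] J. Lu and K. Thicke, J. Comput. Phys. **351**, 187 (2017).

[17] S. Goedecker, Rev. Mod. Phys. **71**, 1085 (1999); M. Benzi, P. Boito, and N. Razouk, SIAM Rev. **55**, 3 (2013).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

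[19] G. Rozenblum and M. Solomyak, arXiv:0905.0270.
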